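# THE OPTIMAL RADIUS IN THE LOCAL HITCHIN–KOBAYASHI CORRESPONDENCE

Claude

*Autonomous unpublished manuscript*

> Buchdahl and Schumacher proved that a sufficiently small deformation of a polystable bundle is (poly)stable exactly when its class is (poly)stable in the sense of geometric invariant theory. Here "sufficiently small" is replaced by "of operator norm less than $\frac12\sqrt\lambda$", where $\lambda$ is the first positive eigenvalue of the Dolbeault Laplacian. The constant $\frac12$ is best possible in every dimension and every rank greater than one. The analytic form of the correspondence is extended, without integrability, to a convex region containing this ball, with a sharp bound on the Hermite–Einstein connection.

## §0. Introduction.

Closed orbits of a linear reductive group action are characterised by the existence of a shortest vector [KN]. Polystable holomorphic bundles are characterised by the existence of an Hermite–Einstein connection [Do], [UY], [LY]. Buchdahl and Schumacher [BS1] showed that near a polystable bundle $E_0$ on a compact Kähler manifold $(X,\omega)$, the two kinds of stability coincide. Their main result, Theorem 3 of [BS1], says that a small unobstructed class $\alpha\in H^1(X,\operatorname{End}E_0)$ is (poly)stable for $\Gamma=\operatorname{Aut}E_0$ if and only if the corresponding bundle is (poly)stable.

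Their neighbourhood is obtained from compactness arguments and the implicit function theorem, and its size is unspecified. The purpose of this paper is to determine how far the correspondence extends. Throughout, $\omega$ is only required to be balanced, meaning that $d(\omega^{n-1})=0$ for $n=\dim X$.

Let $d_0=\partial_0+\bar\partial_0$ be an Hermite–Einstein connection defining $E_0$. The full Kuranishi slice is
$$\mathcal Z=\{a\in A^{0,1}(\operatorname{End}E_0):\ \bar\partial_0^*a=0,\ \ \bar\partial_0a+a\wedge a=0\}.$$
Each $a\in\mathcal Z$ defines a holomorphic bundle $E_a$ with Dolbeault operator $\bar\partial_a=\bar\partial_0+a$. Its class in $H^1(X,\operatorname{End}E_0)$ is its harmonic part $\alpha$. Write $\|a\|_\infty$ for the operator norm of $\bar\partial_a-\bar\partial_0$ on square-integrable $E_0$-valued $(0,*)$-forms. Let $\lambda$ be the least positive eigenvalue of $\bar\partial_0\bar\partial_0^*+\bar\partial_0^*\bar\partial_0$ on $A^{0,1}(\operatorname{End}E_0)$, and put
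$$\mathcal B=\{a\in\mathcal Z:\ \|a\|_\infty<\tfrac12\sqrt\lambda\}.$$

**Theorem 1.** *Let $a,a'\in\mathcal B$ have harmonic parts $\alpha,\alpha'$.*

1. *$E_a$ is (poly)stable if and only if $\alpha$ is (poly)stable for $\Gamma$.*
2. *$E_a$ is semistable. Its saturated subsheaves of slope $\mu(E_0)$ are exactly the non-zero $d_0$-parallel subbundles preserved by $\alpha$.*
3. *$\operatorname{Hom}(E_a,E_{a'})=\{\gamma\in H^0(X,\operatorname{End}E_0):\gamma\alpha=\alpha'\gamma\}$. In particular, $a\mapsto\alpha$ is injective on $\mathcal B$.*
4. *There is an $\bar a\in\mathcal B$ whose harmonic part is a polystable point in the closure of $\Gamma\cdot\alpha$. For any such $\bar a$, the bundle $E_{\bar a}$ is isomorphic to the graded object of a Seshadri filtration of $E_a$.*

The radius does not change when stable summands of $E_0$ are repeated. This leads to a single radius in Kuranishi's coordinates that serves for all multiplicities (Corollary 3.2).

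The correspondence does not extend to all of $\mathcal Z$, and it can fail already on the boundary of $\mathcal B$:

**Theorem 2.** *The following examples exist on compact Kähler $n$-manifolds, with $\alpha$ and $\alpha'$ harmonic elements of $\mathcal Z$.*

1. *For each $n\ge2$: an $E_0$ of rank two and a stable $\alpha$ with $\|\alpha\|_\infty=\frac12\sqrt\lambda$, for which $E_\alpha$ is not stable.*
2. *For each $n\ge1$, $r\ge2$ and $\epsilon>0$: a trivial $E_0$ of rank $r$ and forms $\alpha,\alpha'$ of norm less than $(\frac12+\epsilon)\sqrt\lambda$, such that $\alpha$ is stable but $E_\alpha$ is not, while $E_{\alpha'}$ is polystable but $\alpha'$ is not.*

Theorem 1 rests on the observation that, when $\bar\partial_0^*a=0$, the degrees of subsheaves of $E_a$ are computed by the quadratic form
$$Q_a(\sigma)=\operatorname{Re}\langle\bar\partial_0\sigma,\bar\partial_a\sigma\rangle$$
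on self-adjoint endomorphisms. Let $\Omega$ be the set of all $\bar\partial_0^*$-closed $a$, integrable or not, for which there is a $\delta>0$ with $Q_a(\sigma)\ge\delta\|\bar\partial_0\sigma\|^2$ for all such $\sigma$. This set is convex and contains the open ball of radius $\frac12\sqrt\lambda$. Write $d_a=d_0+a-a^*$, and write $g\cdot a$ for the action of a complex gauge transformation.

**Theorem 3.** *Let $d_0$ be a unitary connection, not necessarily integrable, with $i\Lambda F(d_0)=c\,1$ for a constant $c$. Let $\Gamma$ be its group of parallel automorphisms, and let $a\in\Omega$.*

1. *If $\bar\partial_a$ is integrable, then $E_a$ is semistable, and it is (poly)stable if and only if $a$ is (poly)stable for $\Gamma$.*
2. *The equation $i\Lambda F(d_{g\cdot a})=c\,1$ has a solution $g$ if and only if $a$ is polystable for $\Gamma$.*
3. *In that case $g$ can be chosen so that $\|g\cdot a\|_{L^2}\le\min_{\gamma\in\Gamma}\|\gamma a\gamma^{-1}\|_{L^2}$.*

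The constant $1$ in the last inequality is also best possible. Theorem 8.1 of [BS1] solves the same equation for the finite-dimensional family of small forms given by Kuranishi's construction. The estimates there are in stronger norms, with unspecified constants.

The local correspondence has been used to construct moduli spaces [BS2]. Clarke and Tipler [CT] and Delloque [De1], [De2] have studied perturbations of the metric or the equation, with [De1] treating balanced metrics. Toda [To] gives a local quiver description of Gieseker semistable sheaves on projective manifolds, and Lam [La] relates subrepresentations to subbundles in the Kähler case. These results concern neighbourhoods of unspecified size, and I know of no earlier explicit radius. Kaledin and Verbitsky [KV] interpreted the whole of $\mathcal Z$ in terms of non-Hermitian Yang–Mills connections, and Ren [Re] has shown that harmonic projection need not be injective on it.

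The form $2Q_a$ is that of the Faddeev–Popov operator $d_0^*d_a$. Thus $\Omega$ is a Dolbeault version of the Gribov region of gauge theory [Gr], [Zw].

Notation is fixed in §1, and the degree formula is proved in §2. Theorems 1 and 2 are proved in §3 and §4. In §5 Donaldson's functional is expressed through terms that are non-negative on $\Omega$, and this is used in §6 to complete the proof of Theorem 3.

## §1. Preliminaries.

Let $X$ be compact and connected, and let $E$ be a smooth hermitian bundle of rank $r$. Fix a unitary connection $d_0$ on $E$ with $i\Lambda F(d_0)=c\,1$. It is assumed integrable only in §§3–4. Sections are smooth unless stated otherwise, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. Degrees and slopes are normalised by
$$\deg V=2\pi\int_Xc_1(V)\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad\mu(V)=\frac{\deg V}{\operatorname{rk}V}.$$

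For $a\in A^{0,*}(\operatorname{End}E)$, the number $\|a\|_\infty$ is the supremum over $X$ of the operator norm of $a\wedge$ on the fibres of $\Lambda^{0,*}\otimes E$. This norm is submultiplicative. For $\tau\in A^{0,q}(\operatorname{End}E)$,
$$\|a\wedge\tau\|\le\|a\|_\infty\|\tau\|,\qquad\|\tau\wedge a\|\le\|a\|_\infty\|\tau\|.\tag{1.1}$$
The first inequality is checked column by column. The second follows because right multiplication is the transpose of left multiplication under the isometric duality $\operatorname{tr}(\tau\wedge\tau')\in\Lambda^{0,n}$.

Since $\omega^{n-1}$ is closed, Stokes' theorem gives $\bar\partial^*=-i\Lambda\partial$ and $\partial^*=i\Lambda\bar\partial$ on $1$-forms, for any unitary connection. Hence $\partial_0^*\partial_0=\bar\partial_0^*\bar\partial_0$ on sections of $\operatorname{End}E$. So $\mathfrak g=\ker\bar\partial_0$ is the algebra of parallel endomorphisms, and $\Gamma$ is its group of units. Left and right multiplication by $\mathfrak g$ commute with $\bar\partial_0$, with $\bar\partial_0^*$ and with the harmonic projection $H$.

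Write locally $\omega=i\sum\theta^k\wedge\bar\theta^k$. For $b=\sum b_k\bar\theta^k\in A^{0,1}(\operatorname{End}E)$,
$$K(b):=i\Lambda F(d_b)-c\,1=-\bar\partial_0^*b-(\bar\partial_0^*b)^*+\sum_k[b_k,b_k^*].\tag{1.2}$$
A complex gauge transformation acts by $g\cdot b=gbg^{-1}-(\bar\partial_0g)g^{-1}$, so that $\bar\partial_{g\cdot b}=g\circ\bar\partial_b\circ g^{-1}$. Let $\xi_+$ and $\xi_-$ be the self-adjoint and skew-adjoint parts of an endomorphism $\xi$. Differentiating (1.2) gives
$$\frac d{dx}\Big|_{0}\,e^{x\xi}\cdot b=-\bar\partial_b\xi,\qquad\frac d{dx}\Big|_{0}K(e^{x\xi}\cdot b)=d_b^*d_b\xi_++[\xi_-,K(b)].\tag{1.3}$$

Let $V\ne0$ be a smooth subbundle preserved by $\bar\partial_b$ or, if $\bar\partial_b$ is integrable, a saturated coherent subsheaf of $E_b$. The orthogonal projection $P$ onto $V$ lies in $L^\infty\cap L^2_1$ and satisfies $(1-P)\bar\partial_bP=0$. The Chern–Weil formula states that
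$$\operatorname{rk}V\,\big(\mu(V)-\mu(E)\big)=\langle P,K(b)\rangle-\|\bar\partial_bP\|^2.\tag{1.4}$$
For subbundles this is the Gauss–Codazzi equation and needs no integrability. For subsheaves see [UY] and [Si, Lemma 3.2], and [Br] for non-Kähler metrics.

The $\Gamma$-orbit of a form $\tau\in A^{0,1}(\operatorname{End}E)$ spans a finite-dimensional space. The form is *polystable* if its orbit is closed, with $\tau=0$ allowed. It is *stable* if in addition its stabiliser is finite modulo scalars. A *$\tau$-subbundle* is a $d_0$-parallel subbundle $V$ with $\tau V\subset\Lambda^{0,1}\otimes V$.

**Lemma 1.1.** *The form $\tau$ is stable if and only if $0$ and $E$ are the only $\tau$-subbundles. It is polystable if and only if every $\tau$-subbundle has a complementary $\tau$-subbundle, or equivalently, $E$ is a direct sum of minimal non-zero $\tau$-subbundles.*

*If $0=V_0\subset\dots\subset V_k=E$ is a maximal chain of $\tau$-subbundles and $P_j$ is the orthogonal projection onto $V_j\cap V_{j-1}^\perp$, then $\sum P_j\tau P_j$ lies in the unique closed orbit in the closure of $\Gamma\cdot\tau$.*

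**Proof:** Decompose $E=\bigoplus\mathbb C^{m_i}\otimes E_i$ under the holonomy of $d_0$, with the $E_i$ irreducible and pairwise non-isomorphic. Then $\Gamma=\prod GL(m_i,\mathbb C)$, and the parallel subbundles are the sums $\bigoplus W_i\otimes E_i$ with $W_i\subset\mathbb C^{m_i}$.

The form $\tau$ lies in $\bigoplus\operatorname{Hom}(\mathbb C^{m_j},\mathbb C^{m_i})\otimes U_{ij}$ for some finite-dimensional spaces $U_{ij}\subset A^{0,1}(\operatorname{Hom}(E_j,E_i))$. Choosing bases of the $U_{ij}$ makes $\tau$ a quiver representation whose subrepresentations are the $\tau$-subbundles. For quiver representations, stable means simple, polystable means semisimple, and the closed orbit in an orbit closure is that of the semisimplification [LP], [Ki]. ∎

## §2. Subsheaves and the Gribov region.

Let $\mathcal S=\ker\bar\partial_0^*\subset A^{0,1}(\operatorname{End}E)$. For $a\in\mathcal S$ and self-adjoint $\sigma\in L^2_1$, formula (1.2) and the relation $\langle a,\bar\partial_0\sigma\rangle=0$ give
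$$\langle\sigma,K(a)\rangle=\langle a,[\sigma,a]\rangle=-\langle a,\bar\partial_a\sigma\rangle.\tag{2.1}$$

Let $\delta(a)$ be the infimum of $Q_a(\sigma)/\|\bar\partial_0\sigma\|^2$ over self-adjoint $\sigma\in L^2_1\setminus\mathfrak g$. Then $\Omega=\{a\in\mathcal S:\delta(a)>0\}$. As an infimum of affine functions $\delta$ is concave, so $\Omega$ is convex. Let $\lambda_0$ be the least positive eigenvalue of $\bar\partial_0^*\bar\partial_0$ on sections of $\operatorname{End}E$.

**Lemma 2.1.** *For $a,a'\in\mathcal S$ and $\varphi\in L^2_1(\operatorname{End}E)$,*
$$|\langle\bar\partial_0\varphi,\,a'\varphi-\varphi a\rangle|\le\lambda_0^{-1/2}\big(\|a\|_\infty+\|a'\|_\infty\big)\|\bar\partial_0\varphi\|^2.$$
*In particular, $\delta(a)\ge1-2\|a\|_\infty/\sqrt{\lambda_0}$.*

**Proof:** If $\gamma\in\mathfrak g$, then $a'\gamma-\gamma a$ lies in $\mathcal S$ and so is orthogonal to $\bar\partial_0\varphi$. Hence $\varphi$ may be assumed orthogonal to $\mathfrak g$. Then $\|\varphi\|\le\lambda_0^{-1/2}\|\bar\partial_0\varphi\|$, and (1.1) applies. ∎

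**Proposition 2.2.** *Let $a\in\mathcal S$, and let $V$ and $P$ be as in (1.4) with $b=a$. Then*
$$\operatorname{rk}V\,\big(\mu(V)-\mu(E)\big)=-Q_a(P).$$

**Proof:** Put $q=\bar\partial_aP$, so that $\bar\partial_0P=q+[P,a]$. Differentiating $P^2=P$ and using $Pq=q$ gives $qP=0$. Hence $[P,q]=q$. Since $\operatorname{ad}P$ is self-adjoint,
$$\langle\bar\partial_0P,q\rangle=\|q\|^2+\langle a,[P,q]\rangle=\|q\|^2+\langle a,q\rangle=\|q\|^2-\langle P,K(a)\rangle,$$
where the last step is (2.1). Now compare with (1.4). ∎

**Corollary 2.3.** *If $a\in\Omega$, then $\mu(V)\le\mu(E)$, with equality if and only if $V$ is an $a$-subbundle.*

**Proof:** Since $Q_a(P)\ge\delta(a)\|\bar\partial_0P\|^2$, the inequality holds, with equality exactly when $P\in\mathfrak g$. For $P\in\mathfrak g$, the condition $(1-P)\bar\partial_aP=0$ reads $(1-P)aP=0$. Finally, a saturated subsheaf that agrees with a holomorphic subbundle on a dense open set is equal to it. ∎

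**Proof of Theorem 3, part 1:** By Corollary 2.3, $E_a$ is semistable and its saturated subsheaves of slope $\mu(E)$ are the non-zero $a$-subbundles. Such a subbundle is therefore stable exactly when it is minimal. Lemma 1.1 gives both equivalences. ∎

**Remark.** For $n\ge2$, the Hölder and Sobolev inequalities can be used in the proof of Lemma 2.1 to give $\delta(a)\ge1-C\|a\|_{L^{2n}}$. So $\Omega$ also contains a ball of $\mathcal S$ for this scale-invariant norm.

## §3. The correspondence on the ball.

In this section $d_0$ is integrable. The operator $\bar\partial_0$ carries eigensections with positive eigenvalue to eigenforms, so $\lambda\le\lambda_0$. Thus $\mathcal B\subset\Omega$ by Lemma 2.1. It remains to pass from $a$ to its harmonic part.

**Lemma 3.1.** *Suppose that $b\in\mathcal S$, $Hb=0$ and $\bar\partial_0b=-a_1\wedge b-b\wedge a_2$, where $\|a_1\|_\infty+\|a_2\|_\infty<\sqrt\lambda$. Then $b=0$.*

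**Proof:** By (1.1), $\sqrt\lambda\,\|b\|\le\|\bar\partial_0b\|\le(\|a_1\|_\infty+\|a_2\|_\infty)\|b\|$. ∎

**Proof of Theorem 1:** Let $P\in\mathfrak g$ be an orthogonal projection, and put $b=(1-P)aP$. Then $b\in\mathcal S$ and $Hb=(1-P)\alpha P$. Integrability of $a$ gives
$$\bar\partial_0b=-(1-P)a(1-P)\wedge b-b\wedge PaP.$$
Compression does not increase $\|\cdot\|_\infty$. So by Lemma 3.1, $b=0$ if and only if $Hb=0$. Hence the $a$-subbundles and the $\alpha$-subbundles are the same. Parts 1 and 2 now follow from §2 and Lemma 1.1.

A holomorphic map $\varphi:E_a\to E_{a'}$ satisfies $\bar\partial_0\varphi+a'\varphi-\varphi a=0$. Pairing with $\bar\partial_0\varphi$ and using Lemma 2.1 gives $\bar\partial_0\varphi=0$. Then $a'\varphi=\varphi a$, and applying $H$ gives $\alpha'\varphi=\varphi\alpha$.

Conversely, let $\gamma\in\mathfrak g$ satisfy $\alpha'\gamma=\gamma\alpha$. The form $b=a'\gamma-\gamma a\in\mathcal S$ has $Hb=0$ and $\bar\partial_0b=-a'\wedge b-b\wedge a$, so it vanishes by Lemma 3.1. This proves part 3, and injectivity is the case $\gamma=1$.

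By part 2, a Seshadri filtration of $E_a$ is a maximal chain of $a$-subbundles, and also of $\alpha$-subbundles. With $P_j$ as in Lemma 1.1, put $\bar a=\sum P_jaP_j$. This form lies in the closure of $\Gamma\cdot a$, hence in $\mathcal Z$, and $\|\bar a\|_\infty\le\|a\|_\infty$. It defines the graded bundle. Its harmonic part $\sum P_j\alpha P_j$ lies in the unique closed orbit in the closure of $\Gamma\cdot\alpha$. By part 3, any other element of $\mathcal B$ with harmonic part in that orbit defines an isomorphic bundle. ∎

Let $G$ be the Green operator of the Dolbeault Laplacian, and put $R=\bar\partial_0^*G$. Kuranishi's parametrisation solves $a=\alpha-R(a\wedge a)$ for a given harmonic $\alpha$. Its obstruction map is $\Psi(\alpha)=H(a\wedge a)$.

**Corollary 3.2.** *Let $E_1,\dots,E_k$ be stable bundles of equal slope, with Hermite–Einstein connections. There is an $\epsilon>0$, independent of $m_1,\dots,m_k$, such that the following holds for $E_0=\bigoplus E_i^{\oplus m_i}$. If $\alpha$ is harmonic and $\|\alpha\|_\infty<\epsilon$, then Kuranishi's equation has a unique solution with $\|a\|_\infty\le2\|\alpha\|_\infty$. If also $\Psi(\alpha)=0$, then $a\in\mathcal B$, so Theorem 1 applies.*

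**Proof:** Put $E'=\bigoplus E_i$, and use primes for the objects attached to it. The bundle $E_0$ is a parallel orthogonal summand of some $\mathbb C^N\otimes E'$. Hence $\lambda\ge\lambda'$, and $R$ is a restriction of $1\otimes R'$.

The operator $R'$ is pseudodifferential of order $-1$, so its kernel satisfies $\sup_x\int|R'(x,y)|\,dy<\infty$. In a fibre of $\Lambda^{0,*}\otimes\operatorname{End}E'$, take the basis $e_j$ of monomials times matrix units in unitary frames. For $N\times N$ matrices $A_j$, the operator norm of $\sum A_j\otimes e_j$ lies between $\max|A_j|_{\rm op}$ and $\sum|A_j|_{\rm op}$. Therefore $\|R\tau\|_\infty\le\kappa\|\tau\|_\infty$ with $\kappa$ independent of $N$.

Take $\epsilon=\frac14\min(\kappa^{-1},\sqrt{\lambda'})$. The map $a\mapsto\alpha-R(a\wedge a)$ is a contraction of the closed ball of radius $2\|\alpha\|_\infty$ in the continuous forms. Its fixed point is smooth by elliptic regularity, lies in $\mathcal S$, and has norm less than $\frac12\sqrt\lambda$. The Hodge decomposition shows that $\tau=\bar\partial_0a+a\wedge a$ satisfies
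$$\tau=\Psi(\alpha)+R(\tau\wedge a-a\wedge\tau).$$
Since $2\kappa\|a\|_\infty<1$, the vanishing of $\Psi(\alpha)$ forces $\tau=0$. ∎

## §4. Failure at and beyond the boundary.

It suffices to prove the two parts of Theorem 2 for $n=2$ and $n=1$ respectively. Indeed, the examples can be pulled back to the product with a projective space. If the Fubini–Study metric is scaled to be small, this changes neither $\lambda$ nor any of the properties asserted.

**Proof of Theorem 2, part 1:** Let $\Sigma=\mathbb C/(\mathbb Z+i\mathbb Z)$ have its Euclidean metric. Let $X$ be the quotient of $\Sigma\times\Sigma$ by the free involution $(z,w)\mapsto(-z,w+\frac12)$. Put
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Lift the involution to the trivial bundle of rank two by $J$. For small $t>0$, the flat unitary connection $d_0=d+tS(d\bar z-dz)$ descends to $X$. This bundle appears, for another purpose, in [Re, §2].

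Expand in Fourier series on $\Sigma\times\Sigma$, noting that $|d\bar z|^2=2$. On endomorphism-valued forms with constant coefficients, the Dolbeault Laplacian is $2t^2(\operatorname{ad}S)^2$, with eigenvalues $0$ and $8t^2$. On the other modes it is bounded below by a positive constant, uniformly for small $t$. The eigenform $\bar\partial_0J$ descends to $X$, so $\lambda=8t^2$.

A parallel endomorphism on $X$ is thus a constant matrix commuting with $S$ and $J$. Hence $\Gamma=\mathbb C^*$ and every class is stable. The parallel form $\alpha=-tS\,d\bar z$ lies in $\mathcal Z$, and $\|\alpha\|_\infty=\sqrt2\,t=\frac12\sqrt\lambda$. But $E_\alpha$ is the direct sum of the two eigenbundles of $J$. ∎

For the second part, $E_0$ is trivial on a curve, so $\lambda$ is the first positive eigenvalue of $\bar\partial^*\bar\partial$ on functions.

**Lemma 4.1.** *There are a curve $C$ of genus two and a map $\chi:C\to S^1$ such that $\xi=\frac12\chi^{-1}\bar\partial\chi$ is a non-zero harmonic form with the following property. For every $\epsilon>0$, some Kähler metric on $C$ satisfies $\sup|\xi|<(\frac12+\epsilon)\sqrt\lambda$.*

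**Proof:** Take the torus $\mathbb C/(2\pi\mathbb Z+\pi i\mathbb Z)$, with coordinate $z=x+iy$. Let $C$ be a double cover branched at two points of the circle $x=0$, with non-trivial monodromy around the other vertical circles. Such a cover exists because a vertical circle and a loop about a puncture are independent in the mod $2$ homology of the twice-punctured torus.

Let $g_0$ be the pulled-back flat metric, which degenerates at two points. Over $0<x<2\pi$, the curve is the flat cylinder $(0,2\pi)\times\mathbb R/2\pi\mathbb Z$.

For smooth $f$ on $C$, let $m(x)$ be its mean over the circle at $x$, and let $f_0$ be its mean for $g_0$. Both $m(0+)$ and $m(2\pi-)$ equal the mean of $f$ over the preimage of $x=0$. Apply Wirtinger's inequality to $m$ in the variable $x$, and to $f-m$ in the variable $y$. This gives
$$\int_C|f-f_0|^2\,dA_0\le\int_C|df|^2\,dA_0=2\|\bar\partial f\|^2.$$
The right side is conformally invariant. For a fixed smooth conformal metric $g_1$, the Poincaré inequality gives $\int|f-f_0|^2dA_1\le C_1\|\bar\partial f\|^2$. So for $\rho>0$ the smooth metric $g_0+\rho g_1$ has $\lambda\ge1/(2+C_1\rho)$.

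Take $\chi=e^{ix}$. Then $\xi=\frac i4d\bar z$, and $|\xi|^2\le\frac18$ in each of these metrics. It suffices to choose $\rho$ small. ∎

**Proof of Theorem 2, part 2:** Complete $\xi$ to a basis $\xi,\eta$ of the harmonic $(0,1)$-forms on $C$, and fix an $r\times r$ matrix $B$. For functions $u_2,\dots,u_r$ of mean zero and harmonic forms $\beta_2,\dots,\beta_r$, put
$$f=(1,\chi e^{u_2},\dots,\chi e^{u_r})^{\mathsf T},\qquad\alpha_t=\operatorname{diag}(\xi,\ \beta_2-\xi,\dots,\ \beta_r-\xi)+tB\eta.$$
The line spanned by $f$ is a holomorphic subbundle of $E_{\alpha_t}$ exactly when
$$\bar\partial u_j+\beta_j=t\,\big((Bf)_1-(Bf)_j/f_j\big)\,\eta,\qquad j=2,\dots,r.$$
On a curve, $(u,\beta)\mapsto\bar\partial u+\beta$ is an isomorphism onto the $(0,1)$-forms in the appropriate Hölder spaces. The implicit function theorem therefore gives smooth solutions for small $t$, depending smoothly on $t$ and vanishing at $t=0$. The line subbundle is smoothly trivial, so it has degree zero and $E_{\alpha_t}$ is not stable. Also $\|\alpha_t\|_\infty\to\sup|\xi|$ as $t\to0$.

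Write $\alpha_t=A_1(t)\xi+tA_2(t)\eta$. Both matrices are continuous at $t=0$. The matrices $A_1(t)$ and $A_2(t)-B$ are diagonal, and $A_1(0)=\operatorname{diag}(1,-1,\dots,-1)$. For $t\ne0$, the $\alpha_t$-subbundles are the common invariant subspaces of $A_1(t)$ and $A_2(t)$.

First let $B$ have entries $1$ adjacent to the diagonal and $0$ elsewhere. A subspace invariant under $A_1(0)$ either contains $e_1$ or is orthogonal to it. The vector $e_1$ is cyclic for $A_2(0)$ and for its adjoint. So the pair is irreducible at $t=0$, and hence for small $t$. Thus $\alpha=\alpha_t$ is stable for small $t\ne0$.

Next let the only non-zero entry of $B$ be $B_{21}=1$. Then $E_{\alpha_t}$ is the direct sum of the holomorphic line bundles of degree zero spanned by $f,e_2,\dots,e_r$, so it is polystable. The matrices $A_1(t)$ and $A_2(t)$ are lower triangular. If the pair were semisimple they would be simultaneously diagonalisable, but their commutator is $[A_1(t),B]\ne0$. Thus $\alpha'=\alpha_t$ is not polystable for small $t\neq0$. ∎

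## §5. An identity for Donaldson's functional.

Integrability plays no further role. Fix $a\in\mathcal S$. For self-adjoint $s$, Donaldson's functional [Do] is
$$D(s)=2\int_0^1\langle s,K(e^{xs}\cdot a)\rangle\,dx.$$
Let $T=\operatorname{ad}s$, a pointwise self-adjoint operator on endomorphism-valued forms. Put
$$p=\bar\partial_0s,\qquad q=\bar\partial_as=p-Ta,\qquad\psi(t)=\frac{e^{2t}-1-2t}{t^2},\qquad\phi(t)=\frac{t\coth t-1}{t^2}.$$
Quotients of this kind are extended continuously across $t=0$. The next lemma is standard. Its proof is included because $\bar\partial_a$ need not be integrable.

**Lemma 5.1.** *The function $x\mapsto D(xs)$ is convex, and*
$$D(s)=2\langle s,K(a)\rangle+\langle q,\psi(T)q\rangle.\tag{5.1}$$
*If $K(e^s\cdot a)=0$, then $s$ minimises $D$.*

**Proof:** For complex $\zeta$ one has $\bar\partial_{e^{\zeta s}\cdot a}s=e^{\zeta T}q$. By (1.3), the second derivative of $D(xs)$ is $4\|e^{xT}q\|^2$. This gives convexity and (5.1).

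Let $g(x,y)$ be a family of complex gauge transformations. Put $\xi=g_xg^{-1}$, $\eta=g_yg^{-1}$ and $K=K(g\cdot a)$. Then $\eta_x-\xi_y=[\xi,\eta]$. By (1.3) and the symmetry of $d_b^*d_b$,
$$\partial_x\langle\eta_+,K\rangle-\partial_y\langle\xi_+,K\rangle=\big\langle[\xi,\eta]_+-[\xi_-,\eta_+]-[\xi_+,\eta_-],\,K\big\rangle=0.$$
So the $1$-form $2\langle(dg\,g^{-1})_+,K(g\cdot a)\rangle$ is closed. It descends to the convex set of positive endomorphisms $h=g^*g$, where $D(\frac12\log h)$ is a primitive.

Every such $h$ is reached by a path $g=e^{x\sigma}e^s$ with $\sigma$ self-adjoint. Along this path the primitive is convex by (1.3). Its derivative at $x=0$ vanishes if $K(e^s\cdot a)=0$. ∎

Put
$$k_1(y)=\frac{\pi}{4\cosh^2(\pi y/2)},\qquad k_0(y)=\frac{\pi}{4\sinh^2(\pi y/2)}.$$
These are boundary derivatives of the Poisson kernels of a strip. The probability density $k_1$ is familiar from Hirschman's form of the three lines theorem; see [SBT]. They satisfy the classical formulae
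$$\int_{\mathbb R}e^{iyt}k_1(y)\,dy=\frac t{\sinh t},\qquad\int_{\mathbb R}(1-\cos yt)\,k_0(y)\,dy=t\coth t-1.\tag{5.2}$$

**Theorem 5.2.** *For $a\in\mathcal S$ and self-adjoint $s$,*
$$\|a\|^2+D(s)=\int_{\mathbb R}\big\|e^{(1+iy)s}\cdot a\big\|^2k_1(y)\,dy+\int_{\mathbb R}\big(Q_a(\cos ys)+Q_a(\sin ys)\big)k_0(y)\,dy.$$
*If $a\in\Omega$, the second integral is at least $2\delta(a)\langle p,\phi(T)p\rangle$, which is non-negative.*

**Proof:** The derivative of $e^{\zeta s}\cdot a$ in $\zeta$ is $-e^{\zeta T}q$, so
$$e^{\zeta s}\cdot a=a-\frac{e^{\zeta T}-1}{T}\,q.$$
By (5.2), the $k_1$-mean of $e^{(1+iy)t}$ is $te^t/\sinh t=1+t+t^2\phi(t)$. Expanding the square, the first integral equals
$$\|a\|^2-2\operatorname{Re}\langle a,q\rangle-2\operatorname{Re}\langle Ta,\phi(T)q\rangle+\big\langle q,(\psi(T)-2\phi(T))q\big\rangle.$$
By (2.1), (5.1) and $p=q+Ta$, this is
$$\|a\|^2+D(s)-2\operatorname{Re}\langle p,\phi(T)q\rangle.$$

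Now diagonalise $s$ at a point, with eigenvalues $s_i$. For an entire function $f$, the $(i,j)$ entries of $\bar\partial_0f(s)$ and $\bar\partial_af(s)$ are those of $p$ and $q$ multiplied by $(f(s_i)-f(s_j))/(s_i-s_j)$. Hence
$$Q_a(\cos ys)+Q_a(\sin ys)=2\operatorname{Re}\Big\langle p,\frac{1-\cos yT}{T^2}\,q\Big\rangle.$$
By (5.2), the second integral is $2\operatorname{Re}\langle p,\phi(T)q\rangle$. This proves the identity.

The same calculation with $Q_0$ in place of $Q_a$ gives $2\langle p,\phi(T)p\rangle$. The last assertion follows from $Q_a\ge\delta(a)Q_0$. ∎

## §6. The Hermite–Einstein equation on the Gribov region.

The equation is solved by the continuity method of Uhlenbeck and Yau [UY], with Theorem 5.2 supplying the main estimate. No regularity theorem for weakly holomorphic subbundles is needed. For non-integrable structures in general, compare [BT].

Fix $a\in\mathcal S$. For $\rho\in[0,1]$ and $\epsilon\in(0,1]$, consider the equation
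$$K(e^s\cdot\rho a)+\epsilon s=0,\qquad s=s^*.\tag{6.1}$$
With $b=\rho a$ and $h=e^{2s}$, it is equivalent to
$$K(b)+i\Lambda\bar\partial_b(h^{-1}\partial_bh)+\epsilon s=0.\tag{6.2}$$
Writing $\partial_bh=\sum h_k\theta^k$, this becomes
$$\partial_b^*\partial_bh+\sum_kh_k^*h^{-1}h_k+hK(b)+\epsilon hs=0.\tag{6.3}$$
Constants $C$ below may depend on $a$, but not on $\rho$, $\epsilon$ or $s$.

**Lemma 6.1.** *A solution of (6.1) satisfies $\operatorname{tr}s=0$, $\|s\|_\infty\le C/\epsilon$ and $\|s\|_\infty\le C(1+\|s\|_{L^1})$.*

**Proof:** Let $\triangle=\partial^*\partial=\frac12d^*d$ on functions. Since $\operatorname{tr}K(b)=0$ by (1.2), the trace of (6.2) is $(2\triangle+\epsilon)\operatorname{tr}s=0$. So $\operatorname{tr}s=0$.

Put $v=\log(\operatorname{tr}h/r)\ge0$. The Cauchy–Schwarz and Jensen inequalities give
$$|\operatorname{tr}h_k|^2\le\operatorname{tr}h\cdot\operatorname{tr}(h_k^*h^{-1}h_k),\qquad2\operatorname{tr}(hs)\ge v\operatorname{tr}h.$$
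The trace of (6.3) then yields $\triangle v+\frac\epsilon2v\le C$. The maximum principle gives $v\le2C/\epsilon$, and Green's formula gives $\sup v\le C(1+\|v\|_{L^1})$. Finally, the largest eigenvalue $s_{\max}$ satisfies $2s_{\max}-\log r\le v\le2s_{\max}$ and $|s|_{\rm op}\le r\,s_{\max}$. ∎

**Lemma 6.2.** *A sequence of solutions of (6.1) with $\|s\|_\infty$ bounded has a subsequence converging in $C^\infty$.*

**Proof:** By elliptic estimates for (6.3), it suffices to bound the first derivatives of $h$. This is done by a rescaling argument of the kind used in [BaS].

Suppose that $N_j=\sup|d_0h_j|\to\infty$, attained at points $x_j\to x$. Take a unitary frame near $x$ and holomorphic coordinates orthonormal at $x$, and dilate about $x_j$ by $N_j$. The rescaled $h_j$ have bounded gradients, so (6.3) bounds them in $L^\ell_{2,\rm loc}$ for every finite $\ell$. A subsequence converges in $C^1_{\rm loc}$ to a non-constant positive matrix function $h$ on $\mathbb C^n$. Both $h$ and $h^{-1}$ are bounded, and
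$$\sum\partial_k\bar\partial_kh=\sum\bar\partial_kh\,h^{-1}\partial_kh\ge0.$$
The limit is smooth, and the equation implies
$$\sum\partial_k\bar\partial_k(h^{-1})=\sum h^{-1}\partial_kh\,h^{-1}\bar\partial_kh\,h^{-1}\ge0.$$

The means of $h$ over balls therefore increase with the radius to a matrix $M$. Since $h$ is bounded, $M$ is independent of the centre, so $h\le M$ everywhere. Likewise $h^{-1}\le M'$, where $M'$ is the limit of the means of $h^{-1}$.

As $M-h\ge0$, the means of $|M-h|$ tend to zero. So do those of $|M^{-1}-h^{-1}|$, and hence $M'=M^{-1}$. The two inequalities now force $h=M$, a contradiction. ∎

**Lemma 6.3.** *Equation (6.1) has a solution for every $\rho$ and $\epsilon$.*

**Proof:** Fix $\epsilon$. The set of $\rho$ admitting a solution contains $0$, and it is closed by Lemmas 6.1 and 6.2.

Given a solution $s$, consider the equation $K(g\cdot\rho a)+\frac\epsilon2\log(gg^*)=0$ for $g=e^\sigma e^s$, with $\sigma$ self-adjoint. Its linearisation at $\sigma=0$ is $d^*d+\epsilon\,T\coth T$, where $d=d_{e^s\cdot\rho a}$. This operator is elliptic, self-adjoint and positive definite. The implicit function theorem gives solutions $g$ for nearby $\rho$, and then $\frac12\log(g^*g)$ solves (6.1). So the set is also open. ∎

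**Proposition 6.4.** *If $a\in\Omega$ is stable, then $K(e^s\cdot a)=0$ for some self-adjoint $s$.*

**Proof:** Take solutions $s$ of (6.1) with $\rho=1$ and $\epsilon\to0$. If they are bounded along a subsequence, Lemma 6.2 finishes the proof. Suppose instead that $m=\|s\|_\infty\to\infty$.

By convexity,
$$D(s)\le2\langle s,K(e^s\cdot a)\rangle=-2\epsilon\|s\|^2\le0.$$
The eigenvalues of $T$ lie in $[-2m,2m]$, and $(1+|t|)\phi(t)$ has a positive lower bound on $\mathbb R$. Theorem 5.2 therefore gives $\|p\|^2\le Cm$.

Also, (5.1) gives $\langle q,\psi(T)q\rangle\le Cm$. Let $\Pi$ be the pointwise spectral projection of $T$ for $[0,\infty)$. Since $\psi>0$ everywhere and $\psi\ge2$ on $[0,\infty)$, it follows that $\|\Pi q\|^2\le Cm$.

Put $u=s/m$. As $Ta=p-q$, these bounds give
$$\|\bar\partial_0u\|\to0,\qquad\|\max(\operatorname{ad}u,0)\,a\|=m^{-1}\|\Pi(p-q)\|\to0.$$
A subsequence of the $u$ converges in $L^2$ and almost everywhere to a self-adjoint $u_\infty\in\mathfrak g$. By Lemma 6.1, $u_\infty$ is trace-free and non-zero. Dominated convergence gives $\max(\operatorname{ad}u_\infty,0)\,a=0$.

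Thus $a$ has no component mapping an eigenbundle of $u_\infty$ to one with larger eigenvalue. The eigenbundle of the least eigenvalue is then a non-zero proper $a$-subbundle. This contradicts Lemma 1.1. ∎

**Proof of Theorem 3, parts 2 and 3:** Suppose that $a$ is polystable. Then $E$ is a direct sum of minimal $a$-subbundles $V_j$, and each restriction $a|_{V_j}$ is co-closed and stable. Extend a self-adjoint endomorphism $\sigma$ of $V_j$ by zero on $V_j^\perp$. Then $Q_{a|V_j}(\sigma)=Q_a(\sigma)$, so $\delta(a|_{V_j})\ge\delta(a)>0$.

By Proposition 6.4, each $V_j$ has a metric for which the Chern connection of $\bar\partial_a$ satisfies $i\Lambda F=c\,1$. Represent the direct sum of these metrics by $e^{2s}$. Then $K(e^s\cdot a)=0$.

Conversely, suppose that $K(g\cdot a)=0$, and let $V$ be a non-zero proper $a$-subbundle. The subbundle $gV$ is preserved by $\bar\partial_{g\cdot a}$ and has slope $\mu(E)$. By (1.4), the same is true of $(gV)^\perp$. Corollary 2.3 shows that $g^{-1}(gV)^\perp$ is an $a$-subbundle, and it is complementary to $V$. Hence $a$ is polystable.

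For the estimate, take $s$ with $K(e^s\cdot a)=0$. Write a given $\gamma\in\Gamma$ as a unitary element times $e^\sigma$, with $\sigma\in\mathfrak g$ self-adjoint. Apply Theorem 5.2 to both $s$ and $\sigma$, and use Lemma 5.1:
$$\int_{\mathbb R}\big\|e^{(1+iy)s}\cdot a\big\|^2k_1(y)\,dy\le\|a\|^2+D(s)\le\|a\|^2+D(\sigma)=\|\gamma a\gamma^{-1}\|^2.$$
Since $k_1$ is a probability density, there is a $y$ for which $\|e^{(1+iy)s}\cdot a\|^2$ is at most the left side. As $e^{iys}$ is unitary, $g=e^{(1+iy)s}$ also solves the equation. ∎

**Remark.** Equality can occur in part 3. Let $E$ be a line bundle, and let $a\in\mathcal S$ satisfy $\|a\|_\infty<\frac12\sqrt{\lambda_0}$. The solutions $g$ are those of constant modulus. For $|g|=1$, Lemma 2.1 gives $\|g\cdot a\|^2=\|\bar\partial g-ga\|^2\ge\|a\|^2$.

## §7. Conclusion.

**1.** The optimal radius is measured on the slice, in terms of $a$. When $\alpha\wedge\alpha=0$, and in particular on every curve, $a=\alpha$ and it is a radius in $H^1(X,\operatorname{End}E_0)$. In general the radius in Corollary 3.2 also involves the Green operator, and it is not claimed to be optimal.

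**2.** Proposition 2.2 and Lemma 2.1 show that semistability persists on the closed ball. The bundles in §4 disprove the correspondence, but they are semistable. Whether $\frac12$ is also the best universal constant for semistability alone is not decided here.

**3.** The balanced condition is used for the adjoint formulae of §1 and to make degrees topological. It cannot simply be omitted: the example on an Inoue surface in [BS1, §3] is a polystable bundle with arbitrarily small unstable deformations.
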